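# A short proof of the resonance representation of reduced quantum dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Merkli's *Entanglement evolution via quantum resonances* describes the reduced dynamics of qubits coupled with strength $\kappa$ to thermal Bose fields. The description is in terms of resonance data, and the error is $O(\kappa^2)$ uniformly in time. We give a short, self-contained proof for any finite system. It uses Wick's theorem, a contraction on matrices and one convolution identity. It needs no spectral deformation, cluster expansion or mixing estimate.

## 1. Introduction

### Previous results

Davies [D] proved that the reduced dynamics of a weakly coupled finite system is asymptotically Markovian for times of order $\kappa^{-2}$. Merkli [M, Theorem 2.1] obtained a resonance representation with error $O(\kappa^2)$ for all $t\ge0$. That theorem is our subject. We do not revisit its applications to decay rates and entanglement.

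The proof in [M] imports two theorems of Merkli, Sigal and Berman [MSB], which build on work of Jakšić and Pillet [JP]. One constructs a non-selfadjoint Liouvillian by modular theory and deforms it by a complex translation. One then locates the spectrum of the resulting unbounded operator and shifts the contour in a resolvent representation of its propagator. The later treatments [KM, M20] also use spectral deformation. Mourre theory allows polynomially decaying reservoir correlations, with error $O(\kappa^{1/4})$ [M22].

More elementary methods have given related statements.

- De Roeck and Kupiainen [DK] prove return to equilibrium by a polymer expansion, assuming integrable correlations and a mixing Davies semigroup.
- Agerskov and Nathan [AN] bound the residual in Born–Markov equations of arbitrary finite order.
- Pei and Chen [PC] obtain a time-uniform $O(\kappa^2)$ bound for a different master equation. They combine a previously established Born–Markov remainder estimate with a mixing assumption.

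These statements do not provide the resonance energies that appear in Merkli's theorem.

### What is new

Our contribution is the proof. For the reduced dynamics $V(t)$ we construct a matrix $G$ and a kernel $T$ such that

$$
e^{itG}=V(t)+\int_0^tT(t-s)V(s)\,ds,\qquad \int_0^\infty\|T(s)\|\,ds=O(\kappa^2).
$$

Since $\|V(t)\|\le1$, the time-uniform estimate is immediate. The same identity shows that the resonance energies are the eigenvalues of $G$. The rest is perturbation theory for matrices.

Thus Lemmas 1 and 2 below replace the whole infinite-dimensional spectral analysis. They also give an explicit error bound for $e^{itG}$ that is independent of the system Hamiltonian and its dimension, and that needs no Fermi golden rule condition.

The ingredients have precedents. Irreducible Wick pairings are standard; see [DFP, AN] for rigorous uses. The fixed-point equation for $G$ is a version of the one studied by Nestmann, Bruch and Wegewijs [NBW]. Reductions of equations with weak memory to ordinary differential equations were obtained by Ryabov [R] and Brandner [B]. The convolution with $T$ adapts the reducing transformation of Fiagbedzi and Pearson [FP] from the control theory of delay equations. We use no theorem from these papers.

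## 2. Setting and theorem

### The model

Let $H_S$ act on $\mathbb C^d$, with orthonormal eigenvectors $\Phi_k$ and eigenvalues $E_k$. The system is coupled to finitely many independent thermal Bose fields:

$$
H=H_S+H_R+I,\qquad I=\sum_j\lambda_j\,S_j\otimes\phi_j,\qquad \kappa=\max_j|\lambda_j|.
$$

The sum is finite, the $\lambda_j$ are real, $S_j=S_j^*$ and $\|S_j\|\le1$. Each $\phi_j$ is a field operator of one of the reservoirs, with form factor $g_j$. In [M], $d=4$, there are three reservoirs and eight couplings, and the $S_j$ are Pauli matrices.

The infinitely extended reservoirs are defined, as usual, in the Araki–Woods representation [AW, JP]. For a fixed phase $\alpha$, put

$$
g_\beta(u,\Sigma)=\sqrt{\frac{u}{1-e^{-\beta u}}}\;|u|^{1/2}
\begin{cases}g(u,\Sigma),&u\ge0,\\ -e^{-i\alpha}\,\overline{g(-u,\Sigma)},&u<0.\end{cases}
$$

Each reservoir is the Fock space over $L^2(\mathbb R\times S^2)$, and the thermal state $\omega$ is the vacuum state. Write $Y(s)$ for the free evolution of an operator $Y$. Then $\phi_j(s)=\phi(e^{isu}g_{j,\beta})$, where $\phi=(a^*+a)/\sqrt2$.

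We use *Wick's theorem*: the expectation of a product of fields is the sum, over all pairings of the factors, of the product of the two-point expectations, with each pair kept in its original order. In particular, odd products have expectation zero.

The regularity hypothesis is:

**(A)** Each map $\theta\mapsto g_{j,\beta}(\cdot+\theta)\in L^2$ extends analytically from $\mathbb R$ to a strip $|\operatorname{Im}\theta|<\theta_0$.

Only the upper half of this strip is printed in [M]. Section 5 shows that the hypothesis has to be read as two-sided.

### Reduced dynamics and resonance data

Let $\omega$ also denote the partial expectation over the reservoirs. For a $d\times d$ matrix $X$, define

$$
V(t)X=\omega\big(e^{itH}(X\otimes1)e^{-itH}\big),\qquad
\operatorname{Tr}(\rho_tX)=\operatorname{Tr}\big(\rho_0V(t)X\big).
$$

Matrices carry the operator norm, and maps on matrices carry the induced norm. Then

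$$
\|V(t)\|\le1. \tag{1}
$$

Let $L=[H_S,\cdot\,]$, so that each $e^{itL}$ is an isometry. The matrices $\Phi_{kl}=|\Phi_k\rangle\langle\Phi_l|$, written $\Phi_k\otimes\Phi_l$ in [M], form an orthonormal eigenbasis of $L$ for the product $\langle X,Y\rangle=\operatorname{Tr}X^*Y$. For an eigenvalue $e$ of $L$, let $P_e$ be the eigenprojection and put

$$
\mathcal C(e)=\{(k,l):E_k-E_l=e\}.
$$

The *level shift operator* is

$$
\Lambda_eX=i\int_0^\infty P_e\,\omega\big([I,[I(s),X]]\big)\,ds,\qquad X\in\operatorname{Ran}P_e. \tag{2}
$$

The *resonance energies* are the poles near the real axis of the meromorphic continuation of

$$
\widehat V(z)=\int_0^\infty e^{-izt}V(t)\,dt,\qquad \operatorname{Im}z<0.
$$

We will prove that this continuation exists. Section 5 checks that these are the operators and energies of [M].

The second hypothesis of [M] is complete splitting at second order:

**(F)** For each $e$, the eigenvalues $\delta_e^{(\nu)}$ of $\Lambda_e$ are simple.

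Under (F), write the eigenprojections of $\Lambda_e$ as $\Pi_e^{(\nu)}=|\eta_e^{(\nu)}\rangle\langle\widetilde\eta_e^{(\nu)}|$, with both vectors in $\operatorname{Ran}P_e$. Choose $\Delta>0$ such that

$$
|\delta_e^{(\nu)}-\delta_e^{(\nu')}|\ge\Delta\kappa^2\qquad(\nu\ne\nu').
$$

Since $\Lambda_e$ is quadratic in the couplings, $\Delta$ need depend only on the ratios $\lambda_j/\kappa$.

### The small parameter

Put $c_{jk}(s)=\omega(\phi_j\phi_k(s))$. This vanishes for fields of different reservoirs. Otherwise,

$$
c_{jk}(s)=\tfrac12e^{is\theta}\big\langle g_{j,\beta}(\cdot+\bar\theta),\,e^{isu}g_{k,\beta}(\cdot+\theta)\big\rangle .
$$

For real $\theta$ this is a change of variables, and by (A) it extends to the strip. Taking $\theta=ia$ gives $|c_{jk}(s)|\le C_ae^{-as}$ for $s\ge0$ and $0<a<\theta_0$. Fix $\gamma$ with $0<3\gamma<\theta_0$, and set

$$
h(s)=4\sum_{j,k}|c_{jk}(s)|,\qquad
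q=\frac{\kappa^2}{\gamma}\int_0^\infty e^{3\gamma s}h(s)\,ds=O(\kappa^2). \tag{3}
$$

The finiteness of this integral is our only use of (A).

### The theorem

**Theorem.** *Assume (A). There is $\kappa_0>0$ such that the following statements hold for $0<\kappa<\kappa_0$. Part (a) requires only $q\le\frac14$.*

**(a)** *There is a linear map $G$ on matrices such that*

$$
\sup_{t\ge0}\|V(t)-e^{itG}\|\le2q.
$$

*The function $\widehat V$ continues meromorphically to $\operatorname{Im}z<\gamma$. Its poles there are exactly the eigenvalues of $G$, and they have nonnegative imaginary parts.*

**(b)** *The map $G$ is similar to a map $M=\bigoplus_e(e+\Lambda_e)+O(\kappa^4)$ that commutes with $L$, and*

$$
\sup_{t\ge0}\|V(t)-e^{itM}\|=O(\kappa^2).
$$

**(c) (Merkli's theorem.)** *Assume also (F). The resonance energies, counted with their multiplicities as eigenvalues of $G$, can be labelled so that*

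$$
\varepsilon_e^{(\nu)}=e+\delta_e^{(\nu)}+O(\kappa^4). \tag{4}
$$

*Uniformly in $t\ge0$ and in the density matrix $\rho_0$,*

$$
[\rho_t]_{mn}=\sum_{(k,l)\in\mathcal C(E_m-E_n)}A_t(m,n;k,l)\,[\rho_0]_{kl}+O(\kappa^2), \tag{5}
$$

*where, with $e=E_n-E_m$,*

$$
A_t(m,n;k,l)=\sum_\nu e^{it\varepsilon_e^{(\nu)}}\langle\Phi_{lk},\eta_e^{(\nu)}\rangle\langle\widetilde\eta_e^{(\nu)},\Phi_{nm}\rangle. \tag{6}
$$

*These amplitudes satisfy $A_0(m,n;k,l)=\delta_{mk}\delta_{nl}$ and, for $t,r\ge0$,*

$$
A_{t+r}(m,n;k,l)=\sum_{(p,p')\in\mathcal C(E_m-E_n)}A_t(m,n;p,p')\,A_r(p,p';k,l). \tag{7}
$$

The threshold $\kappa_0$ and the constants in (a) and (b) do not depend on the ratios of the couplings. The constants in (c) depend on those ratios only through $\Delta$. Such a dependence is also implicit in the expansion of the resonance eigenprojections in [M].

## 3. Proof

Write $(A*B)(t)=\int_0^tA(t-s)B(s)\,ds$. Assume throughout that $q\le\frac14$.

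### Step 1. An exact equation with small memory

**Lemma 1.** *We have $V'=iLV+K*V$ and $V(0)=1$, where $K=\sum_{n\ge1}K_n$,*

$$
K_1(s)X=-\omega\big([I,[I(s),e^{isL}X]]\big),\qquad
\int_0^\infty e^{2\gamma s}\|K_n(s)\|\,ds\le\gamma q^n. \tag{8}
$$

*In particular, $\int_0^\infty e^{2\gamma s}\|K(s)\|\,ds\le2\gamma q$.*

*Proof.* A product of $n$ fields applied to the vacuum has norm at most $C^n\sqrt{n!}$, while integration over $n$ ordered times contributes $t^n/n!$. Hence the Dyson series of the propagator, applied to a system vector tensored with the vacuum, converges absolutely for every $t$. Inserting it on both sides of $X$ gives the usual expansion

$$
V(t)X=\sum_{n\ge0}i^n\int_{0<t_1<\dots<t_n<t}\omega\big([I(t_1),[\dots,[I(t_n),e^{itL}X]\dots]]\big)\,dt_1\cdots dt_n .
$$

Split each commutator into left and right multiplication, and put

$$
B_{j,+}X=i\lambda_jS_jX,\qquad B_{j,-}X=-i\lambda_jXS_j .
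$$

A field with sign $+$ stands to the left of all fields with later times. A field with sign $-$ stands to their right. Accordingly, for labels $a=(j,\sigma)$ and $a'=(k,\sigma')$, put $c_{aa'}=c_{jk}$ if $\sigma=+$, and $c_{aa'}=\overline{c_{jk}}$ if $\sigma=-$. Wick's theorem gives

$$
V(t)=e^{itL}+\sum_{n\ge1}\sum_\pi\int_{0<t_1<\dots<t_{2n}<t}e^{it_1L}\,w_\pi\,e^{i(t-t_{2n})L}\,dt_1\cdots dt_{2n}. \tag{9}
$$

Here $\pi$ runs over the pairings of $\{1,\dots,2n\}$, and

$$
w_\pi=\sum_{a_1,\dots,a_{2n}}\Big(\prod_{(p<p')\in\pi}c_{a_pa_{p'}}(t_{p'}-t_p)\Big)
B_{a_1}e^{i(t_2-t_1)L}B_{a_2}\cdots e^{i(t_{2n}-t_{2n-1})L}B_{a_{2n}} .
$$

Regard each pair as an interval $[t_p,t_{p'}]$. List these intervals by their left endpoints $x_1<\dots<x_n$, and call their lengths $\ell_1,\dots,\ell_n$. These data determine both $\pi$ and the times, and the change of variables preserves Lebesgue measure. Since $\|B_a\|\le\kappa$,

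$$
\|w_\pi\|\le\prod_{i=1}^n\kappa^2h(\ell_i).
$$

The terms of order $n$ in (9) therefore have total norm at most $(\kappa^2t\|h\|_{L^1(0,\infty)})^n/n!$. So we may rearrange the series.

Call $\pi$ *irreducible* if no nonempty proper initial segment of $\{1,\dots,2n\}$ is a union of pairs. Define

$$
K_n(s)=\sum_{\pi\text{ irreducible}}\ \int_{0=t_1<t_2<\dots<t_{2n}=s}w_\pi\,dt_2\cdots dt_{2n-1}.
$$

For $n=1$ there is no integration, and we obtain the formula in (8).

The intervals of an irreducible pairing cover $[0,s]$. Hence $s\le\ell:=\ell_1+\dots+\ell_n$. For given lengths, the left endpoints satisfy $0=x_1<x_2<\dots<x_n\le\ell$, so they range over a set of volume at most

$$
\frac{\ell^{n-1}}{(n-1)!}\le\gamma^{1-n}e^{\gamma\ell}.
$$

Consequently,

$$
\int_0^\infty e^{2\gamma s}\|K_n(s)\|\,ds
\le\gamma^{1-n}\prod_{i=1}^n\int_0^\infty\kappa^2h(\ell_i)e^{3\gamma\ell_i}\,d\ell_i=\gamma q^n .
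$$

Finally, every nonempty pairing is uniquely an irreducible pairing followed by an arbitrary, possibly empty, pairing. The integrand of (9) factors accordingly, and $w_\pi$ depends only on time differences. Thus $V=V_0+V_0*K*V$, where $V_0(t)=e^{itL}$. Differentiating gives the equation. ∎

### Step 2. Removing the memory

**Lemma 2.** *There are $G$ and $T$ such that*

$$
e^{itG}=V(t)+(T*V)(t),\qquad \int_0^\infty e^{\gamma r}\|T(r)\|\,dr\le2q. \tag{10}
$$

*Moreover, $\|G-L\|\le2\gamma q$ and $P_e(G-L)P_e=\Lambda_eP_e+O(\kappa^4)$.*

*Proof.* Consider the closed ball $\|G-L\|\le\gamma$. Since the $e^{isL}$ are isometries, Duhamel's formula gives, for $G,\widetilde G$ in this ball and $s\ge0$,

$$
\begin{aligned}
\|e^{\pm isG}\|&\le e^{s\|G-L\|}\le e^{\gamma s},\\
\|e^{-isG}-e^{-is\widetilde G}\|&\le se^{\gamma s}\|G-\widetilde G\|\le\gamma^{-1}e^{2\gamma s}\|G-\widetilde G\|.
\end{aligned}\tag{11}
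$$

By Lemma 1, the map

$$
G\longmapsto L-i\int_0^\infty e^{-isG}K(s)\,ds
$$

takes values within $2\gamma q\le\gamma/2$ of $L$, and it has Lipschitz constant at most $2q\le\frac12$. Let $G$ be its fixed point, and define

$$
T(r)=\int_r^\infty e^{i(r-s)G}K(s)\,ds .
$$

Then $T$ is locally absolutely continuous, $T(0)=i(G-L)$ and $T'=iGT-K$. Therefore $Y=V+T*V$ satisfies

$$
Y'=(iLV+K*V)+i(G-L)V+(iGT-K)*V=iGY .
$$

As $Y(0)=1$, we get $Y(t)=e^{itG}$. By (11) and Fubini's theorem,

$$
\int_0^\infty e^{\gamma r}\|T(r)\|\,dr\le\int_0^\infty se^{\gamma s}\|K(s)\|\,ds\le2q .
$$

This proves (10).

In the fixed-point equation, replacing $e^{-isG}$ by $e^{-isL}$ costs at most $4\gamma q^2$, by (11). Replacing $K$ by $K_1$ then costs at most $2\gamma q^2$, by (8). Hence, by (2) and (8),

$$
P_e(G-L)P_e=-i\int_0^\infty e^{-ise}P_eK_1(s)P_e\,ds+O(\kappa^4)=\Lambda_eP_e+O(\kappa^4).\qquad∎
$$

**Proof of (a).** Equations (1) and (10) give $\|V(t)-e^{itG}\|\le2q$. In particular, $e^{itG}$ is bounded for $t\ge0$, so every eigenvalue $\varepsilon$ of $G$ has $\operatorname{Im}\varepsilon\ge0$. By (11), also $\operatorname{Im}\varepsilon\le\|G-L\|<\gamma$.

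Taking the Laplace transform of (10) gives

$$
\big(1+\widehat T(z)\big)\widehat V(z)=i(G-z)^{-1},\qquad\operatorname{Im}z<0 .
$$

On $\operatorname{Im}z<\gamma$, the function $\widehat T$ is analytic with norm at most $\frac12$. So $1+\widehat T$ has an analytic inverse there. Thus $\widehat V$ continues meromorphically and has the same poles as $(G-z)^{-1}$. ∎

### Step 3. Matrix perturbation theory

We use the following elementary fact twice. Suppose the resolvent of a matrix $A$ is $O(1)$ on a circle of fixed radius, and $A'=A+O(\kappa^2)$. For small $\kappa$, the Neumann series shows that the two resolvents differ by $O(\kappa^2)$ on the circle. Integrating around it, the spectral projections for its interior differ by $O(\kappa^2)$. In particular they have the same rank.

**Proof of (b).** Take small disjoint circles around the eigenvalues $e$ of $L$. The corresponding spectral projections of $G$ are $Q_e=P_e+O(\kappa^2)$. The map

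$$
U=\sum_eQ_eP_e=1+O(\kappa^2)
$$

is invertible for small $\kappa$ and satisfies $UP_e=Q_eU$. Hence $M=U^{-1}GU=L+O(\kappa^2)$ commutes with every $P_e$, and so with $L$. Since $\|e^{itG}\|\le\frac32$ for $t\ge0$,

$$
e^{itM}=U^{-1}e^{itG}U=V(t)+O(\kappa^2)
$$

uniformly in $t\ge0$.

From $UM=GU$ and $P_eL=eP_e$ we get

$$
P_eU(M-e)P_e=P_e(G-L)UP_e .
$$

Both $(M-e)P_e$ and $G-L$ are $O(\kappa^2)$, so replacing $U$ by $1$ costs $O(\kappa^4)$ on each side. Lemma 2 now gives $(M-e)P_e=\Lambda_eP_e+O(\kappa^4)$. ∎

**Proof of (c).** On $\operatorname{Ran}P_e$, put $A=\kappa^{-2}\Lambda_e$ and $A'=\kappa^{-2}(M-e)$. Then $A=O(1)$, and $A'=A+O(\kappa^2)$ by (b).

On the circles of radius $\Delta/3$ around the eigenvalues of $A$, we have $|\det(z-A)|\ge(\Delta/3)^{\operatorname{rank}P_e}$. Cramer's rule therefore bounds the resolvent on these circles, and hence each $\Pi_e^{(\nu)}$, in terms of $\Delta$.

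For $\kappa$ below some $\kappa_*(\Delta)>0$, each circle thus encloses exactly one eigenvalue of $A'$, with rank-one eigenprojection

$$
\Gamma_e^{(\nu)}=\Pi_e^{(\nu)}+O(\kappa^2).
$$

That eigenvalue is $\operatorname{Tr}(A'\Gamma_e^{(\nu)})=\kappa^{-2}\delta_e^{(\nu)}+O(\kappa^2)$. Since $M$ and $G$ have the same eigenvalues, this proves (4).

Define

$$
W(t)=\sum_{e,\nu}e^{it\varepsilon_e^{(\nu)}}\Pi_e^{(\nu)} .
$$

The same sum with $\Gamma_e^{(\nu)}$ in place of $\Pi_e^{(\nu)}$ is $e^{itM}$. By (a), all the exponentials have modulus at most $1$. Hence (b) gives

$$
\sup_{t\ge0}\|V(t)-W(t)\|=O(\kappa^2). \tag{12}
$$

If $\kappa_*(\Delta)\le\kappa<\kappa_0$, then (4) and (12) hold for any labelling after enlarging the constants, because all quantities in them are bounded.

The amplitudes (6) are $A_t(m,n;k,l)=\langle\Phi_{lk},W(t)\Phi_{nm}\rangle$. They vanish unless $(k,l)\in\mathcal C(E_m-E_n)$. Insert (12) into

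$$
[\rho_t]_{mn}=\operatorname{Tr}\big(\rho_0V(t)\Phi_{nm}\big)
$$

and expand in the basis $\Phi_{lk}$. This gives (5). The initial condition and (7) are the matrix elements of $W(0)=1$ and $W(t+r)=W(r)W(t)$. ∎

## 4. Two by-products

**An exponentially decaying remainder.** Identity (10) also yields a resonance expansion of the kind that [M] imports from [MSB]. Let $R=\sum_{n\ge1}(-T)^{*n}$. Then $\int_0^\infty e^{\gamma r}\|R(r)\|\,dr\le4q$, and solving (10) gives

$$
V(t)=e^{itG}+\int_0^tR(r)e^{i(t-r)G}\,dr .
$$

Put $Z=1+\int_0^\infty R(r)e^{-irG}\,dr$. By (11),

$$
\|Z-1\|\le4q,\qquad \|V(t)-Ze^{itG}\|\le4q\,e^{-\gamma t}.
$$

**Analyticity.** Each $K_n$ is a homogeneous polynomial of degree $2n$ in the couplings, and the bound in (8) also holds for complex couplings. The fixed-point iteration converges uniformly near the origin. Thus $G$, $U$ and $M$ are analytic in the couplings. This gives the analytic generator commuting with the free dynamics that is announced in the introduction of [M].

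## 5. Agreement with the formulation in [M]

This section compares conventions. Nothing in it is used in the proof.

**Level shift operators.** In [M], observables $Y$ are represented by vectors $Y\Omega$, and

$$
\Lambda_e=-P_e\mathcal W(L_0-e+i0)^{-1}\mathcal WP_e .
$$

Here $P_e$ includes the projection onto the vacuum, and $e^{isL_0}Y\Omega=Y(s)\Omega$. We have dropped two factors $1-P_e$, which are redundant because $P_e\mathcal WP_e=0$.

The operator $\mathcal W$ is $I$ plus an operator commuting with all observables, chosen so that $\mathcal W\Omega=0$. Hence $\mathcal WY\Omega=[I,Y]\Omega$. Substituting $(x+i0)^{-1}=-i\int_0^\infty e^{isx}ds$ gives (2).

**Resonance energies.** In [M] these are realized as the $d^2$ eigenvalues near the real axis of a deformed Liouvillian $\mathcal K_\theta$. By construction, the compression of $i(\mathcal K_\theta-z)^{-1}$ to the reservoir vacuum continues $\widehat V(z)$. So each of our poles is one of these eigenvalues. Under (F) and for small $\kappa$, formula (4) gives $d^2$ distinct poles. The two lists therefore coincide.

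**The strip in (A).** The deformed interaction used in [M] contains the form factors translated by both $\theta$ and $\bar\theta$, so it needs both halves of the strip. In [M20] the hypothesis is explicitly understood to imply exponential decay of correlations, which is all we use. With literally one-sided analyticity, the theorem would fail, as follows.

Take two qubits with $H_S=B_1S_1^z+B_2S_2^z$ and

$$
I=\kappa\big(S_1^x\otimes\phi(g)+S_2^x\otimes\phi(g)+b\,S_1^z\otimes\phi(f)\big),\qquad b\in\{0,1\},
$$

where the three fields belong to three different reservoirs. With $\alpha=\pi$, let

$$
g(k)=|k|^{-1/2}e^{-|k|^2},\qquad f_\beta(u)=e^{\beta u/4-u^2}(-iu)^{1/4}.
$$

Since $f_\beta(-u)=e^{-\beta u/2}\overline{f_\beta(u)}$, the second function does come from a form factor $f$. Its translates are analytic in the upper half-plane and $L^2$-continuous up to the real axis.

For $b=0$ and generic $B_1,B_2>0$, the qubits are independent and have distinct positive relaxation rates, so (F) holds. At order $\kappa^2$, switching on $b=1$ changes $V(t)X$ by

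$$
-\kappa^2D(t)\,e^{itL}(X-S_1^zXS_1^z),\qquad
D(t)=\int|f_\beta(u)|^2\,\frac{1-\cos ut}{u^2}\,du\,d\Sigma .
$$

Rescaling $u$ shows that $D(t)\sim c\sqrt t$ with $c>0$. The change in $\Lambda_e$ is proportional to $\lim_{t\to\infty}D(t)/t=0$, so the two models have the same level shift operators.

If (4) and (5) held for both models, their main terms would differ by $O(\kappa^4)$ at each fixed $t$. Subtracting, dividing by $\kappa^2$ and letting $\kappa\to0$ would bound $D(t)$ uniformly in $t$, a contradiction.
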